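\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dbar}{\overline\partial}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline\partial}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Minimal $L^2$ integrals and pseudoconvex neighborhoods]
{Minimal $L^2$ integrals on transversal slices and pseudoconvex
neighborhoods of compact complex submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32A36, 32C25, 32J27, 32U05, 32W05}
\keywords{minimal $L^2$ integral, pseudoconvex neighborhood, Ueda theory,
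pseudoeffective line bundle, strongly Gauduchon metric}

\begin{abstract}
Let $Y$ be a compact submanifold of a complex manifold with arbitrarily small
locally pseudoconvex neighborhoods, and let $N$ be its normal bundle.
In this article, we prove that $\det N^*\otimes\det Q$ is pseudoeffective
for every quotient bundle $Q$ of $N^*$. No K\"ahler condition is required,
and the codimension is arbitrary. In particular, $N$ has nonpositive degree
for every Gauduchon metric. For strongly Gauduchon metrics, we show that
the degree vanishes exactly when $Y$ is a leaf of a holomorphic foliation
with unitary linear holonomy. As an application, we extend a rigidity
theorem of Koike and Takakura.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The relation between the normal bundle of a compact submanifold and the
convexity of its neighborhoods is a classical subject in several complex
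variables. Grauert \cite{Grauert} proved that a submanifold with negative
normal bundle has arbitrarily small strongly pseudoconvex neighborhoods, and
hence is exceptional. The converse is false: Laufer \cite{Laufer} found
exceptional rational curves with normal bundle
$\mathcal O(1)\oplus\mathcal O(-3)$. Nakayama \cite{Nakayama} and Ando
\cite{Ando} obtained inequalities which limit the positive part of the normal
bundle of an exceptional curve.

In degree zero, the normal bundle no longer determines the convexity.
Ueda \cite{Ueda} divided the curves of self-intersection zero on surfaces into
classes $(\alpha)$, $(\beta)$ and $(\gamma)$. Curves of class $(\alpha)$ have
strongly pseudoconcave neighborhoods, and curves of class $(\beta)$ have
Levi-flat ones. Class $(\gamma)$ consists of the curves whose defining
functions can be linearized formally but not holomorphically. Linearization
theorems in higher codimension, under Diophantine conditions, were obtained by
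Koike \cite{Koike} and Gong-Stolovitch \cite{GS}.

\subsection{Pseudoconvex neighborhoods and linearization}
\

Let $X$ be a complex manifold of dimension $n+r$, and let $Y\subset X$ be a
compact connected complex submanifold of dimension $n$, where $n,r\ge1$.
Denote its normal bundle by $N$. An open set $\Omega\subset X$ is called
locally pseudoconvex if every boundary point has a neighborhood whose
intersection with $\Omega$ is Stein.

\begin{Definition}
$(1)$ We say that $Y$ satisfies \textbf{condition $(P)$} if it has a
fundamental system of locally pseudoconvex neighborhoods in $X$.

$(2)$ We say that $Y$ is \textbf{linearizable} if there are open sets
$V_j\subset X$ covering $Y$ and holomorphic submersions
$\zeta_j:V_j\to\mathbb C^r$ with $\zeta_j^{-1}(0)=Y\cap V_j$, such that
$\zeta_j=U_{jk}\zeta_k$ near $Y\cap V_j\cap V_k$ for locally constant unitary
matrices $U_{jk}$.
\end{Definition}

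Thus $Y$ is linearizable when it is a leaf of a holomorphic foliation with
unitary linear holonomy. For a curve on a surface, this is Ueda's class
$(\beta)$. Recently, using the optimal $L^2$ extension theorem, Koike-Takakura
proved the following result.

\begin{Theorem}[\cite{KT}]\label{thm:KT}
Assume that $r=1$, that $Y$ is a section of a holomorphic submersion
$X\to Y$, and that $N$ is unitary flat. Then $Y$ satisfies condition $(P)$ if
and only if it has a holomorphic tubular neighborhood.
\end{Theorem}

They also observed that, for any section of codimension one, condition $(P)$
makes $N^*$ pseudoeffective. Both proofs use the Bergman kernels of the fibers
of the submersion. A general submanifold is not a holomorphic retract of any
neighborhood, so these fibers are not available. For general submanifolds, the
question raised in \cite{KT} takes the following form.

\begin{Problem}\label{problem}
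What does condition $(P)$ impose on $N$? When $N$ has degree zero, which
submanifolds satisfy condition $(P)$?
\end{Problem}

We obtain an inequality for $N$ which holds for all compact submanifolds
(Theorem \ref{thm:ineq}). We answer the second question, in every codimension,
when $Y$ is strongly Gauduchon or is a holomorphic retract of a neighborhood
(Theorem \ref{thm:eq}).

\subsection{An inequality for the normal bundle}
\

Recall that a line bundle is pseudoeffective if it has a singular Hermitian
metric with plurisubharmonic local weights.

\begin{Theorem}\label{thm:ineq}
Assume that $Y$ satisfies condition $(P)$. Then $\det N^*\otimes\det Q$ is
pseudoeffective for every holomorphic quotient bundle $Q$ of $N^*$.
In particular, $\det N^*$ is pseudoeffective.
\end{Theorem}

For exceptional curves, inequalities of this kind go back to
\cite{Nakayama,Ando}. Laufer's curves show that $\det Q$ itself need not be
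pseudoeffective.

\subsection{A characterization of the equality case}
\

A Hermitian metric $\omega$ on $Y$ is called \textbf{Gauduchon} if
$\partial\dbar\omega^{n-1}=0$. Such metrics always exist \cite{Gauduchon}.
For a line bundle $L$ with smooth local weights $\varphi$, denote
$$\deg_\omega L:=\int_Y\ddbar\varphi\wedge\omega^{n-1},$$
and put $\deg_\omega N:=\deg_\omega\det N$. By Theorem \ref{thm:ineq},
condition $(P)$ implies
\begin{equation}\label{eq:deg}
\deg_\omega N\le0.
\end{equation}

Following Popovici \cite{Popovici}, $\omega$ is called \textbf{strongly
Gauduchon} if $\omega^{n-1}$ is the $(n-1,n-1)$ component of a real $d$-closed
form. Every balanced metric has this property, and so does every Gauduchon
metric on a $\partial\dbar$-manifold. Hence such metrics exist on Moishezon
manifolds, on manifolds of Fujiki's class $\mathcal C$ and on complex
parallelizable manifolds. For these metrics, $\deg_\omega N$ depends only on
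$c_1(N)\in H^2(Y,\mathbb R)$.

\begin{Theorem}\label{thm:eq}
Let $\omega$ be a Gauduchon metric on $Y$. Assume one of the following:

$(a)$ $\omega$ is strongly Gauduchon;

$(b)$ there is a holomorphic retraction from a neighborhood of $Y$ onto $Y$.

\noindent Then the following two statements are equivalent:

$(1)$ $Y$ satisfies condition $(P)$ and $\deg_\omega N=0$;

$(2)$ $Y$ is linearizable.
\end{Theorem}

\begin{Remark}
The unitary flatness of $N$ is part of the conclusion. There is no assumption
on the ambient manifold, on the formal neighborhood or on small divisors.
We do not know whether Theorem \ref{thm:eq} remains true when both $(a)$ and
$(b)$ fail.
\end{Remark}

\begin{Corollary}\label{cor}
$(1)$ A smooth compact curve of Ueda's class $(\gamma)$ on a complex surface
never satisfies condition $(P)$.

$(2)$ Assume that $Y$ has a strongly Gauduchon metric and that $N$ is trivial.
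Then $Y$ satisfies condition $(P)$ if and only if it is a fiber of a proper
holomorphic submersion from a neighborhood of $Y$ onto a ball.

$(3)$ Theorem \ref{thm:KT} holds in every codimension.
\end{Corollary}

Let us describe the proofs. Although $X$ may have no retraction onto $Y$, the
product $X\times\overline Y$ always has one onto $Y\times\overline Y$ near the
diagonal, which is totally real. This gives a holomorphic family of slices
transversal to $Y$. It has a parameter $y$ which moves the base point, and a
parameter $s$ which tilts the slice. By the theorems of Maitani-Yamaguchi
\cite{MY} and Berndtsson \cite{B06,B09}, the minimal $L^2$ integrals of jets on
the slices of a pseudoconvex neighborhood define plurisubharmonic functions of
$(y,s)$. Our main estimate says that their Levi forms in $s$ are small compared
with their Levi forms in $y$. Therefore positivity survives integration over the
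diagonal. In the equality case all these functions are pluriharmonic. As in
\cite{KT}, we then construct coordinates from the minimal extensions, and a
commutator estimate shows that they do not depend on the tilt. For families
with smooth boundary, the relation between flatness and triviality was studied
in \cite{MY,Wang}.

\section{Some estimates on strongly pseudoconvex open sets}\label{sec:2}

Let $\mathbb B$ be the unit ball of $\mathbb C^r$ with coordinate $w$. Fix
$q_1,\ldots,q_r\in\{1,2\}$. For $m\ge0$, let
$I_m\subset\mathcal O_{\mathbb C^r,0}$ be the ideal generated by the monomials
$w^\beta$ with $\sum_jq_j\beta_j>m$. The remaining monomials form a basis of
$J_m:=\mathcal O_{\mathbb C^r,0}/I_m$, and we regard elements of $J_m$ as
column vectors.

Let $D\subset\mathbb B$ be an open set containing $0$, and let $\psi$ be a
bounded continuous function on $D$. Denote by $H$ the space of holomorphic
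functions in $L^2(D,e^{-\psi})$, and by $P$ the orthogonal projection onto $H$.
Let $e_\beta\in H$ represent the Taylor coefficient of $w^\beta$. Denote
$$E_m:=\operatorname{span}\{e_\beta:w^\beta\notin I_m\},\qquad
K_m:=\big(\langle e_\gamma,e_\beta\rangle\big)_{w^\beta,w^\gamma\notin I_m},$$
where $\beta$ is the row index. The \textbf{minimal $L^2$ integral} of
$x\in J_m$ is
\begin{equation}\label{eq:min}
\inf\bigg\{\int_D|f|^2e^{-\psi}:f\in H\ \&\ f\equiv x\bmod I_m\bigg\}
=x^*K_m^{-1}x,
\end{equation}
and the minimal extension is the unique extension lying in $E_m$. We identify
$J_m$ with $E_m$ in this way.

Let $T\subset\mathbb C^n\times\mathbb C^n$ be open, with coordinate $t=(y,s)$,
and let $\epsilon>0$ and $0\le\delta\le1$. In the rest of this section, we
assume that:

$(i)$ $\{|w|<\epsilon\}\subset D\Subset\mathbb B$, and $D$ has smooth strongly
pseudoconvex boundary;

$(ii)$ $\psi\ge0$ is smooth and plurisubharmonic near $T\times\overline D$, and
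$\psi=0$ for $|w|<\epsilon$;

$(iii)$ there are holomorphic functions $\phi_{li}$ near $T\times\overline D$
such that $\phi_{li}(t,0)=0$, $|\phi_{li}|\le\delta$ and $Z_l\psi=0$ for
$1\le l\le n$, where
\begin{equation}\label{eq:Z}
Z_l:=\partial_{s_l}-\sum_{1\le i\le n}\phi_{li}\partial_{y_i}.
\end{equation}

For fixed $t$, we use the weight $\psi(t,\cdot)$. The following lemma combines
the regularity of the $\dbar$-Neumann problem with the twisted
Morrey-Kohn-H\"ormander identity, which comes from the theory of $L^2$
extension \cite{OT,B96}.

\begin{Lemma}[see \cite{FK} and {\cite[Proposition 2.4]{Straube}}]\label{l:MK}
The projection $P$ preserves $C^\infty(\overline D)$. Any
$u\in C^\infty(\overline D)$ orthogonal to $H$ equals $\dbar^*\alpha$ for a
$\dbar$-closed form $\alpha=\sum_j\alpha_jd\overline w_j$ which is smooth on
$\overline D$ and lies in the domain of $\dbar^*$. For any nonnegative
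$\tau\in C^\infty(\overline D)$,
$$2\operatorname{Re}\langle\dbar u,\tau\alpha\rangle\ge
\int_D\Big(\tau|u|^2+\tau\sum_j|\dbar\alpha_j|^2
+\sum_{j,k}(\tau\psi_{w_j\overline w_k}-\tau_{w_j\overline w_k})
\alpha_j\overline\alpha_k\Big)e^{-\psi}.$$
\end{Lemma}

For $f=(f_1,\ldots,f_n)$ with $f_i\in H\cap C^\infty(\overline D)$, denote
$$Af:=P\Big(\sum_i\psi_{y_i}f_i\Big),\qquad
\Theta(f):=\int_D\sum_{i,j}\psi_{y_i\overline y_j}f_i\overline f_je^{-\psi}
-\Big\|(1-P)\sum_i\psi_{y_i}f_i\Big\|^2.$$
The Hermitian form $\Theta$ is Berndtsson's curvature form, and statement $(1)$
below is his theorem \cite{B09}.

\begin{Lemma}\label{l:theta}
$(1)$ $\Theta(f)\ge0$.

$(2)$ If $h$ is holomorphic near $\overline D$ and $|h|\le c$ on $D$, then
$\Theta(hf)\le c^2\Theta(f)$.

$(3)$ $\|A(w_jw_kf)-w_jA(w_kf)-w_kA(w_jf)+w_jw_kAf\|^2\le12\,\Theta(f)$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{l:MK} to $u:=(1-P)\sum_i\psi_{y_i}f_i$. Note that
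$u_{\overline w_k}=\sum_i\psi_{y_i\overline w_k}f_i$. Since the Levi form of
$\psi$ in $(y,w)$ is nonnegative on the vector $(f,-\alpha)$, we obtain
\begin{equation}\label{eq:tw}
\int_D\tau\Big(\sum_{i,j}\psi_{y_i\overline y_j}f_i\overline f_j-|u|^2\Big)e^{-\psi}
\ge\int_D\Big(\tau\sum_j|\dbar\alpha_j|^2
-\sum_{j,k}\tau_{w_j\overline w_k}\alpha_j\overline\alpha_k\Big)e^{-\psi}.
\end{equation}
Taking $\tau=1$ gives
\begin{equation}\label{eq:grad}
\Theta(f)\ge\sum_j\|\dbar\alpha_j\|^2,
\end{equation}
which proves $(1)$.

We have $\dbar^*(h\alpha)=hu-\sum_jh_{w_j}\alpha_j$ and $P\dbar^*=0$. Hence
\begin{equation}\label{eq:comm}
A(hf)-hAf=P(hu)=P\Big(\sum_jh_{w_j}\alpha_j\Big).
\end{equation}
Moreover, $(1-P)\sum_i\psi_{y_i}hf_i=hu-P(hu)$. Thus, for $\tau=c^2-|h|^2$, the
left hand side of inequality \eqref{eq:tw} equals
$c^2\Theta(f)-\Theta(hf)+\|P(hu)\|^2$. The right hand side is at least
$\|\sum_jh_{w_j}\alpha_j\|^2$, which is at least $\|P(hu)\|^2$ by equality
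\eqref{eq:comm}. This proves $(2)$.

By equality \eqref{eq:comm}, the function in $(3)$ equals
$$P\big(w_j(1-P)\alpha_k+w_k(1-P)\alpha_j\big).$$
H\"ormander's estimate with the weight $\psi+|w|^2$ (see \cite{Hormander})
gives $\|(1-P)\alpha_j\|^2\le3\|\dbar\alpha_j\|^2$. Now $(3)$ follows from
inequality \eqref{eq:grad}.
\end{proof}

For a constant vector $v$ of type $(1,0)$ on $T$, denote
\begin{equation}\label{eq:notation}
\kappa_m:=\log\det K_m,\qquad
\lambda_m:=\sum_i\partial_{y_i}\partial_{\overline y_i}\kappa_m,\qquad
a_v:=(\partial_vK_m)K_m^{-1}.
\end{equation}
We regard $a_v$ as an endomorphism of $J_m$. Holomorphic functions act on $J_m$
by multiplication, and $|\cdot|$ denotes the Euclidean norm of a matrix.

\begin{Lemma}\label{l:jets}
There are constants $C_m$, depending only on $m,n,r$, and $C'$, depending only
on $m,n,r,\epsilon$, such that the following statements hold:

$(1)$ $\partial_v\partial_{\overline v}K_m\ge0$ and
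$|\partial_{\overline v}a_v|\le C'\partial_v\partial_{\overline v}\kappa_m$;

$(2)$ $\partial_{s_l}\partial_{\overline s_l}\kappa_m\le n\delta^2\lambda_m$;

$(3)$ $|\partial_{s_l}\kappa_m|^2\le C_m\delta^2\sum_{j\le m}\lambda_j$;

$(4)$ $|a_{s_l}-\sum_ia_{y_i}\phi_{li}|^2\le C'\lambda_m$ and
$|[[a_{y_i},w_j],w_k]|^2\le C'\lambda_m$.
\end{Lemma}

\begin{proof}
By $(i)$, $(ii)$ and equality \eqref{eq:min}, $K_m$ and $K_m^{-1}$ are bounded
in terms of $m,r,\epsilon$. So in $(1)$ and $(4)$ we may use the operator norm
on $E_m$. Let $\Pi:H\to E_m$ be the orthogonal projection. For $e\in H$, put
$A_ve:=P(\psi_ve)$.

By $(iii)$, $\psi_v=\sum_ig_i\psi_{y_i}$, where $g=(g_i)$ is holomorphic in
$(t,w)$. Differentiating this equality gives
$\psi_{v\overline v}=\sum_{i,j}g_i\overline g_j\psi_{y_i\overline y_j}$.
Differentiating the reproducing property of $e_\beta$ gives
$$\partial_ve_\beta=A_ve_\beta,\qquad
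\partial_{\overline v}e_\beta=A_v^*e_\beta.$$
It follows that $a_v=\Pi A_v|_{E_m}$,
$\partial_v\langle e_\gamma,e_\beta\rangle=\langle\psi_ve_\gamma,e_\beta\rangle$
and
\begin{equation}\label{eq:second}
\partial_{\overline v}\partial_v\langle e_\gamma,e_\beta\rangle
=\Theta(ge_\gamma,ge_\beta)+\langle A_v^*e_\gamma,A_v^*e_\beta\rangle.
\end{equation}
The entries of $a_v\partial_{\overline v}K_m$ are
$\langle\Pi A_v^*e_\gamma,A_v^*e_\beta\rangle$. Subtracting them from equality
\eqref{eq:second}, we get, for $e\in E_m$,
\begin{equation}\label{eq:R}
R_v(e):=\langle(\partial_{\overline v}a_v)e,e\rangle
=\Theta(ge)+\|(1-\Pi)A_v^*e\|^2.
\end{equation}
As $\tr a_v=\partial_v\kappa_m$, the trace of the nonnegative form $R_v$ is
$\partial_v\partial_{\overline v}\kappa_m$. This proves $(1)$.

Let $M_h$ denote multiplication by $h$ on $H$. As $I_m$ is an ideal,
$\Pi M_h=\Pi M_h\Pi$, or equivalently
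$(1-\Pi)M_h^*=(1-\Pi)M_h^*(1-\Pi)$. Furthermore,
\begin{equation}\label{eq:As}
A_{s_l}=\sum_iA_{y_i}M_{\phi_{li}}.
\end{equation}
Using these facts for the second term in equality \eqref{eq:R}, and Lemma
\ref{l:theta} $(1)$, $(2)$ for the first term, we get
$R_{s_l}\le n\delta^2\sum_iR_{y_i}$. Taking traces proves $(2)$.

Let $e\in E_j\ominus E_{j-1}$ be a unit vector, where $E_{-1}=0$. Since
$\phi_{li}$ vanishes at $w=0$, the germ of $\phi_{li}e$ lies in $I_j$, that is,
$\phi_{li}e\perp E_j$. Equality \eqref{eq:R}, with $j$ in place of $m$, shows
$$|\langle A_{s_l}e,e\rangle|
=\Big|\sum_i\langle\phi_{li}e,A_{y_i}^*e\rangle\Big|
\le\delta\sqrt{n\lambda_j}.$$
Summing over an orthonormal basis of $E_m$ consisting of such vectors proves
$(3)$.

Equality \eqref{eq:R} also gives $\|\Pi A_{y_i}(1-\Pi)\|^2\le\lambda_m$.
Together with equality \eqref{eq:As}, this proves the first inequality in
$(4)$. It also shows that $[[a_{y_i},w_j],w_k]$ differs from
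$\Pi[[A_{y_i},M_{w_j}],M_{w_k}]|_{E_m}$ by an operator of norm at most
$3\sqrt{\lambda_m}$. The latter double commutator has norm at most
$\sqrt{12\lambda_m}$ by Lemma \ref{l:theta} $(3)$ and equality \eqref{eq:R}.
This proves $(4)$.
\end{proof}

\section{Minimal $L^2$ integrals in pseudoconvex families}\label{sec:3}

In this section, we extend Lemma \ref{l:jets} to families without boundary
regularity, and then study the case where all $\lambda_m$ vanish.

Let $\mathcal D$ be an open set with
$T\times\{|w|\le\epsilon\}\subset\mathcal D\subset T\times\mathbb B$, and denote
its fibers by $D_t$. Let $\phi_{li}\in\mathcal O(\mathcal D)$ satisfy
$\phi_{li}(t,0)=0$ and $|\phi_{li}|\le\delta\le1$, and define $Z_l$ by
\eqref{eq:Z}. Assume that $\mathcal D$ carries a smooth plurisubharmonic
function $\rho$ such that $Z_l\rho=0$, each $\rho_t:=\rho(t,\cdot)$ is strictly
plurisubharmonic, and $\{\rho\le c\}\to T$ is proper for every $c$.

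Let $K_m(t)$ be the matrix in \eqref{eq:min} for $D=D_t$ and $\psi=0$. We keep
the notations \eqref{eq:notation}.

\subsection{The estimates without boundary regularity}

\begin{Proposition}\label{p:rough}
The entries of $K_m$ belong to $W^{1,2}_{loc}(T)$, and the four statements of
Lemma \ref{l:jets} hold in the sense of distributions.
\end{Proposition}

\begin{proof}
We first check that the conclusion is stable under limits. Suppose that it
holds for matrices $K_m^\nu$ which converge pointwise to $K_m$, and that
$K_m^\nu$ and their inverses are bounded uniformly in $\nu$. By statement
$(1)$, the functions $x^*K_m^\nu x$ are subharmonic for constant $x$.
Caccioppoli's inequality then bounds the first derivatives of $K_m^\nu$ in
$L^2_{loc}$. Hence $K_m\in W^{1,2}_{loc}$, and $a_v^\nu\to a_v$ weakly in
$L^2_{loc}$. Also $\kappa_m^\nu\to\kappa_m$ in $L^1_{loc}$. All four statements
pass to the limit by weak lower semicontinuity.

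Now we use the approximation of \cite{B06}. After shrinking $T$, we may take
$c>\sup_{T\times\{|w|\le\epsilon\}}\rho$. Define $K_m^c(t)$ by
$$x^*K_m^c(t)^{-1}x=\inf\bigg\{\int_{\{\rho_t\le c\}}|f|^2:
f\in\mathcal O(D_t)\ \&\ f\equiv x\bmod I_m\bigg\}.$$
Montel's theorem and Fatou's lemma show that $K_m^c\to K_m$ pointwise as
$c\to+\infty$. So it is enough to treat $K_m^c$.

Fix $t_0$ and a regular value $c'>c$ of $\rho_{t_0}$, and put
$D:=\{\rho_{t_0}<c'\}$. By properness,
$\{\rho_t\le c\}\subset D\Subset D_t$ for $t$ near $t_0$. Choose a smooth convex
function $\chi\ge0$ which vanishes exactly on $(-\infty,c]$. Then $D$ and
$\psi=\nu\chi(\rho)$ satisfy the assumptions of Section \ref{sec:2} near $t_0$.
As $\nu\to+\infty$, the minimal $L^2$ integral of $x$ decreases to the infimum
of $\int_{\{\rho_t\le c\}}|f|^2$ over the $L^2$ holomorphic extensions $f$ of
$x$ to $D$.

Such an $f$ is a uniform limit on $\{\rho_t\le c\}$ of elements of
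$\mathcal O(D_t)$ (see \cite[Theorem 4.3.2]{Hormander}), and their jets can be
corrected by polynomials tending to zero. So this infimum is
$x^*K_m^c(t)^{-1}x$. The proposition follows from Lemma \ref{l:jets} and the
first paragraph.
\end{proof}

\subsection{The pluriharmonic case}
\

Take $q_1=\cdots=q_r=1$. If $f_0$ is a unit vector of $E_0$ and
$f_1,\ldots,f_r$ is an orthonormal basis of $E_1\ominus E_0$, we call the germ
$(f_1/f_0,\ldots,f_r/f_0)$ a \textbf{system of Bergman coordinates} of
$(D_t,0)$. Up to a linear map, these are Bergman's representative coordinates.
They are quotients of $L^2$ holomorphic $(r,0)$ forms, so they depend only on
the pointed complex manifold $(D_t,0)$. Any two systems differ by a unitary
matrix.

\begin{Proposition}\label{p:flat}
Assume that $T$ is a ball and that $\lambda_m=0$ on $T$ for all $m$. Then there
is a holomorphic map $\xi$ from a neighborhood of $T\times\{0\}$ to
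$\mathbb C^r$ such that:

$(1)$ $\xi(t,0)=0$, and $d_w\xi(t,0)$ is invertible for every $t$;

$(2)$ $\xi(t,\cdot)$ is a system of Bergman coordinates of $(D_t,0)$ for almost
every $t$;

$(3)$ $Z_l\xi=0$ for $1\le l\le n$.
\end{Proposition}

\begin{proof}
The proof has three steps.

\medskip
\emph{\textbf{Step 1.} Holomorphic factorization of $K_m$.}

By statements $(1)$ and $(2)$ in Proposition \ref{p:rough},
$\partial\dbar\kappa_m=0$, and so $\partial_{\overline v}a_v=0$ for every $v$.
By polarization, each $a_v$ is holomorphic. The equations
$\partial_vK_m=a_vK_m$ and their adjoints show that $K_m$ agrees almost
everywhere with a smooth matrix, which we use in this step. They also show that
the holomorphic system
\begin{equation}\label{eq:ode}
\partial_vG_m=a_vG_m
\end{equation}
is integrable.

Order the monomials by degree and fix $t_0\in T$. Let $G_m$ be the solution of
\eqref{eq:ode} whose value at $t_0$ is the lower triangular Cholesky factor of
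$K_m(t_0)$. Then $G_m^{-1}K_m(G_m^*)^{-1}$ is constant, so $K_m=G_mG_m^*$.

The matrix $K_m$ is the upper left block of $K_{m+1}$. Write the corresponding
rows of $G_{m+1}$ as $(G',G'')$. Then $G'G'^*+G''G''^*=G_mG_m^*$, and
$(G',G'')=(G_m,0)$ at $t_0$. Polarizing this identity gives
$G'(t)G_m(t_0)^*=G_m(t)G_m(t_0)^*$. Hence $G'=G_m$ and $G''=0$ on $T$.

\medskip
\emph{\textbf{Step 2.} Construction of $\xi$.}

By Step 1, the first $r+1$ columns of the matrices $G_m$ are the jets of formal
series $F_0,\ldots,F_r$ in $w$, with coefficients holomorphic in $t$. We have
$F_0(t,0)\neq0$ and $F_j(t,0)=0$ for $j\ge1$, and the linear parts of
$F_1,\ldots,F_r$ are independent.

The squared modulus of the coefficient of $w^\beta$ in $F_j$ is at most the
corresponding diagonal entry of $K_m$. By Cauchy's estimates on
$\{|w|<\epsilon\}$, this is at most $C^{|\beta|+1}$, with $C$ independent of $t$
and $\beta$. Thus the $F_j$ are holomorphic near $T\times\{0\}$, and
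$$\xi:=(F_1/F_0,\ldots,F_r/F_0)$$
satisfies $(1)$.

As $G_m^*K_m^{-1}G_m$ is the identity, for almost every $t$ the $m$-jets of
$F_0,\ldots,F_r$ are orthonormal for the minimal $L^2$ integral, for all
$m\ge1$. In particular, the $m$-jet and the $1$-jet of $F_j$ have the same
minimal $L^2$ integral. By uniqueness they have the same minimal extension
$f_j\in E_1$. So $F_j(t,\cdot)$ is the Taylor series of $f_j$. In the same way,
$f_0\in E_0$. This proves $(2)$.

\medskip
\emph{\textbf{Step 3.} $Z_l\xi=0$.}

Fix $m$ and calculate in $J_m$. Statement $(4)$ in Proposition \ref{p:rough}
gives
$$a_{s_l}=\sum_ia_{y_i}\phi_{li},\qquad[[a_{y_i},w_j],w_k]=0.$$
By the second equality and Leibniz's rule, $[a_{y_i},h]$ commutes with all
multiplication operators, for every $h\in J_m$. Therefore
\begin{equation}\label{eq:der}
[a_{s_l},h]=\sum_i[a_{y_i},h]\phi_{li}=\sum_i\phi_{li}[a_{y_i},h].
\end{equation}
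Take $h=\xi_j$. Both $F_0$ and $F_j=\xi_jF_0$ solve \eqref{eq:ode}, so
$(\partial_v\xi_j)F_0=[a_v,\xi_j]F_0$. Equality \eqref{eq:der} now gives
$(Z_l\xi_j)F_0=0$ in $J_m$. Since $F_0$ is a unit and $m$ is arbitrary, $(3)$
holds.
\end{proof}

\section{Transversal slices of a neighborhood}\label{sec:4}

In this section, we construct the family of slices and integrate the estimates
of Section \ref{sec:3} over $Y$. Fix an exact sequence of holomorphic vector
bundles
$$0\to S\to N^*\to Q\to0,\qquad Q\neq0.$$
We use only local coordinates $(z,w)$ on $X$ such that $Y=\{w=0\}$ and $S$ is
spanned by the $dw_j$ with $j>\operatorname{rank}Q$. Put $q_j=2$ for these $j$,
and $q_j=1$ for the others.

\subsection{Construction of the slices}
\

Let $\overline Y$ be the conjugate manifold of $Y$, and let
$p:X\times\overline Y\to X$ be the projection. The diagonal
$\Delta:=\{(y,\overline y):y\in Y\}$ is a compact totally real submanifold of
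$X\times\overline Y$, so it has a Stein neighborhood $W$. The set
$M:=W\cap(Y\times\overline Y)$ is a closed complex submanifold of $W$. By the
theorem of Docquier-Grauert \cite{DG}, there is a holomorphic retraction $\pi$
from a neighborhood of $M$ onto $M$. If $Y$ is itself a holomorphic retract of
a neighborhood, we take for $\pi$ the product of that retraction with the
identity of $\overline Y$.

Near a point of $\Delta$, let $t=(y,s)$ be product coordinates on
$M\subset Y\times\overline Y$, with $y=z|_Y$. Then $(t\circ\pi,w\circ p)$ are
coordinates on $X\times\overline Y$, which we denote by $(t,w)$. In these
coordinates,
$$p(t,w)=(z(t,w),w),\qquad z(t,0)=y.$$
For small $w$, the equations
$\partial_{s_l}z=\sum_i\phi_{li}\partial_{y_i}z$ define holomorphic functions
$\phi_{li}$ with $\phi_{li}(t,0)=0$. The vector fields $Z_l$ in \eqref{eq:Z}
span the kernel of $dp$.

Cover $\Delta$ by finitely many such charts $T\times\{|w|<\epsilon_0\}$, with
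$\epsilon_0\le1$. We require that each is relatively compact in a larger one,
which $p$ maps into a coordinate polydisc $U\subset X$. Let $M_0\subset M$ be
the union of the sets $T$. All these choices are now fixed.

Let $\Omega$ be a sufficiently small locally pseudoconvex neighborhood of $Y$.
In each chart, put $\mathcal D:=p^{-1}(\Omega)$. Let $\delta$ be the supremum of
all $|\phi_{li}|$ on these sets. As $\Omega$ shrinks to $Y$, we have
$\sup_{\mathcal D}|w|\to0$ and $\delta\to0$. In the case of a retraction onto
$Y$, we have $\delta=0$.

For small $\Omega$, the slice $D_t\subset\pi^{-1}(t)$ does not depend on the
chart. Indeed, it consists of the points of $\pi^{-1}(t)\cap p^{-1}(\Omega)$
within a fixed small distance of $t$. The set $\Omega\cap U$ is pseudoconvex,
so it has a smooth strictly plurisubharmonic exhaustion. Its pullback $\rho$ by
$p$ satisfies the assumptions of Section \ref{sec:3}. Thus Proposition
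\ref{p:rough} applies in every chart.

Next we describe how $\kappa_m$ depends on the chart. Denote
$$c_m:=\sum_{w^\beta\notin I_m}(\beta_1+1),\qquad
d_m:=\sum_{w^\beta\notin I_m}(\beta_r+1),$$
and
$$L_m:=(\det Q)^{c_m}\otimes(\det S)^{d_m},$$
where $\det S$ is trivial if $S=0$. A change of chart preserves $I_m$. Its
action on jets of $(r,0)$ forms on a slice is block triangular with respect to
the ordinary degree, with diagonal blocks induced by its linear part. The form
$w^\beta dw_1\wedge\cdots\wedge dw_r$ has degree $\beta_j+1$ in $w_j$. Hence the
determinant of this action is the transition function of $L_m$, and the
functions $\kappa_m$ are the local weights of a metric on $p^*L_m$ over $M_0$.

Fixing smooth weights $\varphi_m$ for $L_m$ on $Y$, we can therefore write
\begin{equation}\label{eq:global}
\kappa_m=\varphi_m\circ p+u_m,
\end{equation}
where $u_m$ is a locally bounded function on $M_0$.

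\subsection{Integration near the diagonal}
\

Let $\omega$ be a Gauduchon metric on $Y$. Denote
$$\mu_m:=\sum_{i,j}\omega^{i\overline j}(y)\,
\partial_{y_i}\partial_{\overline y_j}\kappa_m.$$
This is a nonnegative generalized function on $M_0$. In each chart it is
comparable with $\lambda_m$, with constants independent of $m$ and $\Omega$.

Since currents cannot in general be restricted to $\Delta$, we average over
nearby graphs. Take smooth real vector fields $X_1,\ldots,X_L$ which span the
tangent space of $Y$ at every point. Let $\Phi_b$ be the time one flow of
$\sum_kb_kX_k$. For a small ball $B\subset\mathbb R^L$ centered at $0$, the map
$$\sigma:Y\times B\to M_0,\qquad\sigma(y,b):=(y,\overline{\Phi_b(y)}),$$
is a submersion. Fix a probability density $\vartheta\in C_0^\infty(B)$ with
$\vartheta(0)>0$. For a form $\eta$ on $M_0$, denote
$$\mathcal A\eta:=\int_B\sigma(\cdot,b)^*\eta\ \vartheta(b)\,db.$$
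As $\mathcal A$ is a pullback by a submersion followed by fiber integration, it
extends to currents. It commutes with $d$, preserves nonnegative generalized
functions, and $\mathcal Ap^*$ is the identity. Put
$$\Lambda_m:=\int_Y(\mathcal A\mu_m)\,\omega^n\in[0,+\infty).$$
If $\Lambda_m=0$, then $\mu_m=0$ on the open neighborhood
$M_1:=\sigma(Y\times\{\vartheta>0\})$ of $\Delta$.

\begin{Proposition}\label{p:int}
There is a constant $\delta_0>0$, independent of $m$ and $\Omega$, such that
the following statements hold when $\delta\le\delta_0$:

$(1)$ there are constants $C_m$, independent of $\Omega$, such that
$$\frac{\Lambda_m}{2n}\le\deg_\omega L_m
+C_m\delta\Big(\sum_{j\le m}\Lambda_j\Big)^{1/2};$$

$(2)$ under assumption $(a)$ or $(b)$ of Theorem \ref{thm:eq},
$\Lambda_m\le2n\deg_\omega L_m$.
\end{Proposition}

\begin{proof}
Below, $C$ denotes constants independent of $m$ and $\Omega$. By statements
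$(1)$ and $(2)$ in Proposition \ref{p:rough}, the complex Hessian of $\kappa_m$
is a nonnegative matrix of measures whose $s\overline s$ entries are bounded by
$C\delta^2\mu_m$. By the Cauchy-Schwarz inequality, its mixed entries are
bounded by $C\delta\mu_m$. Hence
$$\ddbar\kappa_m=\sqrt{-1}\sum_{i,j}
(\partial_{y_i}\partial_{\overline y_j}\kappa_m)\,dy_i\wedge d\overline y_j
+\mathcal R,$$
where the coefficients of $\mathcal R$ are bounded by $C\delta\mu_m$.

Let $\Gamma$ be a fixed real $(2n-2)$-form on $Y$ whose $(n-1,n-1)$ component
is $\omega^{n-1}$. The first component of $\sigma(\cdot,b)$ is the identity, and
its derivatives are bounded for $b\in\operatorname{supp}\vartheta$. So for
small $\delta$,
\begin{equation}\label{eq:lower}
\int_Y\mathcal A(\ddbar\kappa_m)\wedge\Gamma
\ge\Big(\frac1n-C\delta\Big)\Lambda_m\ge\frac{\Lambda_m}{2n}.
\end{equation}
By equality \eqref{eq:global}, the left hand side equals
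\begin{equation}\label{eq:upper}
\deg_\omega L_m+\sqrt{-1}\int_Yd\mathcal A(\dbar u_m)\wedge\Gamma.
\end{equation}
In case $(a)$ we can take $\Gamma$ closed, and $(2)$ follows from Stokes'
theorem.

In general, take $\Gamma=\omega^{n-1}$ and put
$\theta:=\mathcal A(\dbar u_m)-\dbar(\mathcal Au_m)$. By the chain rule, the
derivatives of $u_m$ in $y$ cancel in $\theta$. So its coefficients are bounded
by $C\mathcal A(\sum_l|\partial_{s_l}\kappa_m|)$. Statement $(3)$ in
Proposition \ref{p:rough} and the Cauchy-Schwarz inequality give
$$\int_Y|\theta|\,\omega^n\le C_m\delta\Big(\sum_{j\le m}\Lambda_j\Big)^{1/2}.$$
As $\partial\dbar\omega^{n-1}=0$, the integral in \eqref{eq:upper} equals
$$\int_Yd\theta\wedge\omega^{n-1}=\int_Y\theta\wedge d\omega^{n-1}.$$
Combining this with inequality \eqref{eq:lower} proves $(1)$. In case $(b)$ we
have $\delta=0$, so $(2)$ follows from $(1)$.
\end{proof}

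\section{Proof of Theorem \ref{thm:ineq}}

We need Lamari's duality lemma.

\begin{Lemma}[see {\cite[Lemme 3.3]{Lamari}}]\label{l:Lamari}
A holomorphic line bundle $L$ on a compact connected complex manifold is
pseudoeffective if and only if $\deg_\omega L\ge0$ for every Gauduchon metric
$\omega$.
\end{Lemma}

Assume first that $Q\neq0$. Fix a Gauduchon metric $\omega$ and an integer $m$.
Let $\Omega$ shrink to $Y$ through locally pseudoconvex neighborhoods, so that
$\delta\to0$. Put $\Sigma:=\sum_{j\le m}\Lambda_j$. Summing the inequalities in
Proposition \ref{p:int} $(1)$, we get
$$\Sigma\le C(1+\sqrt\Sigma),$$
with $C$ independent of $\Omega$. Hence $\Sigma$ stays bounded. Using
Proposition \ref{p:int} $(1)$ again and letting $\delta\to0$, we obtain
\begin{equation}\label{eq:cd}
c_m\deg_\omega\det Q+d_m\deg_\omega\det S=\deg_\omega L_m\ge0.
\end{equation}

For $Q=N^*$, this says that $\deg_\omega\det N^*\ge0$. By Lemma \ref{l:Lamari},
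this settles the cases $Q=N^*$ and $Q=0$.

In the remaining case, $q_1=1$ and $q_r=2$. The barycenter of the simplex
$\{x\in\mathbb R^r_{\ge0}:\sum_jq_jx_j\le1\}$ has coordinates
$1/((r+1)q_j)$. Comparing the sums $c_m$ and $d_m$ with integrals over this
simplex gives $c_m/d_m\to2$ as $m\to+\infty$. Hence inequality \eqref{eq:cd}
implies
$$\deg_\omega(\det N^*\otimes\det Q)
=2\deg_\omega\det Q+\deg_\omega\det S\ge0.$$
Since $\omega$ is arbitrary, Lemma \ref{l:Lamari} completes the proof of
Theorem \ref{thm:ineq}.

\section{Proofs of Theorem \ref{thm:eq} and Corollary \ref{cor}}

We begin with the implication $(1)\Rightarrow(2)$ in Theorem \ref{thm:eq}.
Take $Q=N^*$ in Section \ref{sec:4}. Then all $q_j$ equal $1$, and
$L_m=(\det N^*)^{c_m}$ has degree zero. Fix one sufficiently small locally
pseudoconvex neighborhood $\Omega$, with $\delta\le\delta_0$. Proposition
\ref{p:int} $(2)$ gives $\Lambda_m=0$ for all $m$. Hence all $\lambda_m$ vanish
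on $M_1$, which does not depend on $m$.

For any $y_0\in Y$, Proposition \ref{p:flat} gives a holomorphic map $\xi$ near
$(y_0,\overline{y_0})$ in $X\times\overline Y$, with $Z_l\xi=0$. As the $Z_l$
span the kernel of $dp$, we have $\xi=\zeta\circ p$ on
$V\times\overline{V\cap Y}$ for a small coordinate polydisc $V\ni y_0$. Here
the bar denotes the conjugate manifold. By Proposition \ref{p:flat} $(1)$,
after shrinking $V$, the map $\zeta:V\to\mathbb C^r$ is a holomorphic submersion
with zero set $Y\cap V$.

Cover $Y$ by such sets $V_j$, with maps $\xi^{(j)}=\zeta_j\circ p$. Let
$y\in Y\cap V_j\cap V_k$, and use one chart $(t,w)$ near $(y,\overline y)$.
The matrix
$$U_{jk}(t):=d_w\xi^{(j)}(t,0)\big(d_w\xi^{(k)}(t,0)\big)^{-1}$$
is holomorphic in $t$. For almost every $t$, both $\xi^{(j)}(t,\cdot)$ and
$\xi^{(k)}(t,\cdot)$ are systems of Bergman coordinates of the same slice.
For these $t$, $U_{jk}(t)$ is unitary and $\xi^{(j)}=U_{jk}(t)\xi^{(k)}$. By
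continuity this holds for all $t$. A holomorphic unitary matrix is locally
constant, so $\zeta_j=U_{jk}\zeta_k$ near $y$. Hence $Y$ is linearizable.

Conversely, assume that $Y$ is linearizable. The frames $d\zeta_j|_Y$ make
$N^*$ unitary flat, so $\deg_\omega N=0$. The functions $|\zeta_j|^2$ glue to a
plurisubharmonic function on a neighborhood of $Y$, with zero set $Y$. Its
small sublevel sets, taken in a relatively compact neighborhood, give condition
$(P)$. This completes the proof of Theorem \ref{thm:eq}.

\medskip
We turn to Corollary \ref{cor}.

$(1)$ Every metric on a curve is strongly Gauduchon. A curve of class
$(\gamma)$ has normal degree zero and is not linearizable. So it does not
satisfy condition $(P)$, by Theorem \ref{thm:eq}.

$(2)$ Assume condition $(P)$, and take the maps $\zeta_j$ given by Theorem
\ref{thm:eq}. By the maximum principle, every holomorphic section of a unitary
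flat bundle on $Y$ is parallel. As $N$ is trivial, it has a parallel unitary
frame. After constant unitary changes of the $\zeta_j$ on a finer cover, all
$U_{jk}$ are the identity. The $\zeta_j$ then glue to a submersion with zero
set $Y$. Restricted to a suitable neighborhood of $Y$, it is proper over a
small ball. For the converse, take the preimages of smaller balls.

$(3)$ Let $R:X\to Y$ be the submersion, and assume condition $(P)$. Case $(b)$
of Theorem \ref{thm:eq} applies. The map
$$x\longmapsto\big(d\zeta_j|_{N_{R(x)}}\big)^{-1}\zeta_j(x)\in N_{R(x)}$$
is independent of $j$ near $Y$. It is a biholomorphism from a neighborhood of
$Y$ onto a neighborhood of the zero section of $N$. For the converse, take the
ball bundles of a flat metric on $N$.

\section{Appendix: An example on Hopf manifolds}

When $Y$ has a strongly Gauduchon metric, Theorem \ref{thm:eq} shows that
condition $(P)$ and the vanishing of $c_1(N)$ in $H^2(Y,\mathbb R)$ imply
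linearizability. The following example shows that this implication fails for
general $Y$.

Let $n\ge2$, and let $X$ be the quotient of
$(\mathbb C^n\backslash\{0\})\times\mathbb C$ by $(z,w)\mapsto(2z,w/2)$. The
hypersurface $Y=\{w=0\}$ is a Hopf manifold, so $H^2(Y,\mathbb R)=0$. The
function $|z|^2|w|^2$ is a plurisubharmonic exhaustion of $X$ with zero set
$Y$. Hence condition $(P)$ holds. The bundle $N^*$ has the weight $\log|z|^2$,
so for any Gauduchon metric $\omega$,
$$\deg_\omega N=-\int_Y\ddbar\log|z|^2\wedge\omega^{n-1}<0.$$
Thus inequality \eqref{eq:deg} is strict, and $Y$ is not linearizable.

\end{document}
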